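\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Surfaces detected by intersections]{The surfaces detected by intersections in the character variety of a two-bridge knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary two-bridge knot, we determine which Hatcher--Thurston families of essential surfaces are detected by intersection points between components of the character variety. Apart from explicit exceptions, they are the families detected by ideal points on both sides of the intersection. In particular, an intersection point detects a Seifert surface for every non-fibered two-bridge knot with $q^2\equiv1\pmod p$, and for every knot obtained from a non-fibered one by the Ohtsuki--Riley--Sakuma construction.
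\end{abstract}

\maketitle

\section{Introduction}

The $\SL_2\C$ character variety of a knot group produces essential surfaces from two sources: ideal points, and algebraic points with a non-integral trace \cite{CS,SZ}. For two-bridge knots, Hatcher and Thurston classified the essential surfaces \cite{HT}, and Ohtsuki found those that come from ideal points \cite{Oh}. Chu observed that non-integral points appear where components meet, and asked which slopes they detect \cite{Chu}. We study the following form of her question.

\begin{question}\label{ques}
Which essential surfaces in a two-bridge knot exterior are detected by affine intersection points of components of the character variety? When is a Seifert surface among them?
\end{question}

Two infinite families have been treated. The genus one knots $J(2n,2n)$, $n\ge2$, have two components containing irreducible characters \cite{MPL}, and the main theorem of \cite{Chu} is that their intersection points detect a Seifert surface. Bailly-Hall, Chu, Dovgodko, Ganguly, Kang and Sun \cite{BCD} considered the hyperbolic knots with an Ohtsuki--Riley--Sakuma epimorphism onto the trefoil group. They proved that the trefoil component meets the other nonabelian components in non-integral points, and they computed the slope. We answer Question \ref{ques} for all two-bridge knots.

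Let $K$ be the two-bridge knot with fraction $r=q/p$, and let $X$ be its curve of nonabelian characters. A \emph{splitting} $X=X_0\cup X_1$ is a partition of the irreducible components of $X$ into two sets. Intersections will always be affine. An \emph{expansion} of $r$ is a sequence of integers $S=[n_1,\dots,n_k]$ with
\[
r\equiv \cfrac{1}{n_1-\cfrac{1}{n_2-\dots-\cfrac{1}{n_k}}}\pmod{\Z},\qquad |n_i|\ge2 .
\]
Every essential surface is carried by the branched surface of an expansion, and this expansion determines its slope. A point \emph{detects} $S$ if it detects a surface carried by the branched surface of $S$. An entry $n_i$ is \emph{big} if $|n_i|\ge3$. An expansion is \emph{exceptional} if it has the form
\[
[e_1,\dots,e_h,\,n,\,-e_h,\dots,-e_1],\qquad h\ge0,\quad e_i=\pm2,\quad |n|\ge3 .
\]

\begin{theorem}\label{main}
Let $K$ be a two-bridge knot, $X=X_0\cup X_1$ a splitting and $S$ an expansion. Some point of $X_0\cap X_1$ detects $S$ if and only if $S$ is not exceptional and each of $X_0$ and $X_1$ has an ideal point detecting $S$.

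In particular, some point of $X_0\cap X_1$ detects a Seifert surface if and only if each of $X_0$ and $X_1$ has an ideal point detecting a Seifert surface.
\end{theorem}

The exceptional case does occur, even for hyperbolic knots (see \S\ref{sec:final}). For splittings that come from a symmetry or an epimorphism, the criterion can be read off from $r$. If $q^2\equiv1\pmod p$, then $X$ has an involution. Let $X^+$ be the union of the components that it fixes pointwise, and $X^-$ the union of the others.

\begin{theorem}\label{sym}
Suppose $q^2\equiv1\pmod p$. The expansions detected by points of $X^+\cap X^-$ are exactly the palindromic ones that have at least three big entries, or two big entries of absolute value at least $4$. In particular, a point of $X^+\cap X^-$ detects a Seifert surface if and only if $K$ is not fibered.
\end{theorem}

If $K$ is obtained from a two-bridge knot $K'$ by the construction of \cite{ORS}, then the curve $X'$ of $K'$ is a union of components of $X$. Let $X''$ be the union of the others. Every expansion $S'$ for $K'$ induces an expansion for $K$, described in \S\ref{subsec:epi}.

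\begin{theorem}\label{epi}
Suppose that $K$ is hyperbolic and obtained from $K'$ in this way. The expansions detected by points of $X'\cap X''$ are exactly those induced by expansions $S'$ with a big entry. In particular, a point of $X'\cap X''$ detects a Seifert surface if and only if $K'$ is not fibered.

If $K'$ is hyperbolic and has prime determinant, then for infinitely many such $K$, every point of $X'\cap X''$ detects every one of these expansions.
\end{theorem}

Theorem \ref{sym} includes the knots of \cite{Chu}, and Theorem \ref{epi} includes those of \cite{BCD}. The last assertion gives knots of arbitrarily large genus with a splitting whose intersection is non-empty and consists entirely of points detecting a Seifert surface.

For the proof we spread a neighborhood of the ideal points over the $\ell$-adic integers. As in \cite{Oh}, ideal points are indexed by roots of unity. If ideal points of $X_0$ and $X_1$ are congruent modulo $\ell$, a connectedness theorem forces the curves either to meet nearby or to share a component in characteristic $\ell$. The second alternative is possible when $\ell\mid p$, and most of the work goes into dealing with it. There we compare branches whose indices differ by a sign.

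\subsection{Outline}
Section \ref{sec:prelim} contains background. In \S\ref{sec:models} we build two models of $X$ near infinity and settle the primes not dividing $p$. Theorem \ref{main} is proved in \S\ref{sec:proof}, and Theorems \ref{sym} and \ref{epi} in \S\ref{sec:families}. Section \ref{sec:final} gives examples and describes what is not settled here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Character varieties of two-bridge knots}\label{subsec:char}
We take $p\ge3$ and $q$ odd. The knot group has a standard presentation $\langle a,b: wa=bw\rangle$ with $a$ and $b$ meridians. Put
\[
\rho(a)=\begin{pmatrix}\mu&1\\0&\mu^{-1}\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}\mu&0\\s&\mu^{-1}\end{pmatrix},\qquad x=\mu+\mu^{-1}.
\]
Riley \cite{Ri} showed that
\begin{equation}\label{riley}
\rho(wa)-\rho(bw)=\pm\,\Phi\begin{pmatrix}0&1\\-s&0\end{pmatrix},
\end{equation}
where $\Phi\in\Z[x^2,s]$ is monic in $s$ of degree $(p-1)/2$. The curve $X\subset\C^2$ is the zero set of $\Phi$. Its points with $x=0$ are the binary dihedral characters, and $\Phi|_{x=0}$ has the simple roots
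\begin{equation}\label{dihedral}
s=2-2\cos(2\pi j/p),\qquad 1\le j\le (p-1)/2 .
\end{equation}
See \cite[\S4]{PP} for these points and their reductions modulo primes.

Thus $\Phi$ is squarefree, and a splitting is a factorization $\Phi=\Phi_0\Phi_1$ into polynomials monic in $s$. Their coefficients are algebraic integers by Gauss's lemma. A monic factor of $\Phi$ is determined by its restriction to $x=0$, so $\Phi_0$ and $\Phi_1$ are even in $x$. By \eqref{dihedral}, the constant term of the resultant $\operatorname{Res}_s(\Phi_0,\Phi_1)$ is a unit at every prime not dividing $p$.

\subsection{Markoff maps}
We represent the vertices $\Q\cup\{\infty\}$ of the Farey graph by primitive vectors up to sign. A \emph{Markoff map} is a function $\phi$ on the vertices with
\[
\phi(v+v')+\phi(v-v')=\phi(v)\phi(v')
\]
for all adjacent $v,v'$ (see \cite{Bo}). It is determined by its values $u_1,u_2,u_3$ on one triangle, which are arbitrary. The quantity $\kappa=u_1^2+u_2^2+u_3^2-u_1u_2u_3$ does not depend on the triangle.

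If $\phi(\infty)=0$, then $\phi(n+2)=-\phi(n)$ for $n\in\Z$, and $\kappa=\phi(0)^2+\phi(1)^2$. We say that such a map \emph{lies over} $(x,s)$ if
\[
s=\phi(1)^2,\qquad x^2=4-\kappa .
\]
After adjoining square roots, there is a Markoff map over every $(x,s)$.

Let $\gamma_v$ be the loop of slope $v$ on the four-punctured bridge sphere. Up to conjugacy and inversion in the free group on $a,b$, we have $\gamma_\infty=1$, $\gamma_0=ab$, $\gamma_1=ab^{-1}$ and $\gamma_r=waw^{-1}b^{-1}$. The next lemma is a form of the description of $X$ in \cite{Che}; see also \cite[\S5.3]{ASWY}.

\begin{lemma}\label{markoff}
If $\phi$ lies over $(x,s)$, then $\tr\rho(\gamma_v)=2-\phi(v)^2$ for all $v$. Moreover $\phi(r)^2=s\Phi^2$.
\end{lemma}

\begin{proof}
The trace identity of the four-holed sphere reads
\[
\tr\rho(\gamma_{v+v'})+\tr\rho(\gamma_{v-v'})=2x^2-\tr\rho(\gamma_v)\tr\rho(\gamma_{v'}).
\]
The function $2-\phi^2$ obeys the same recursion, because $\phi(v+v')\phi(v-v')=\phi(v)^2+\phi(v')^2-\kappa$. The two functions agree at $\infty,0,1$, hence everywhere. Finally, $2-\tr\rho(\gamma_r)$ is the determinant of \eqref{riley}.
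\end{proof}

\subsection{Essential surfaces and boundary slopes}
An expansion $S$ corresponds to an edge path $\infty=v_0,v_1,\dots,v_{k+1}=r$, with $v_0=(-1,0)$, $v_1\in\Z\times\{1\}$ and $v_{i+1}=n_iv_i-v_{i-1}$. The condition $|n_i|\ge2$ says that the path never backtracks and never follows two sides of a triangle. Exactly one expansion $S_{\rm ev}$ has all entries even. Its length is twice the genus of $K$, and $K$ is fibered if and only if it has no big entry.

We use the following facts from \cite[Theorem 1, Propositions 1 and 2]{HT}. Essential surfaces are taken to be orientable.
\begin{itemize}
\item Every essential surface is isotopic to one carried by the branched surface $\Sigma_S$ of an expansion $S$. For each $i$, such a surface meets some level bridge sphere only in arcs of slope $v_i$. It therefore misses a copy of $\gamma_{v_i}$.
\item Its slope is $2(\sigma(S)-\sigma(S_{\rm ev}))$, where $\sigma$ is the sum of the signs of the entries. The overall sign depends on orientation conventions.
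\item If $S=S_{\rm ev}$, all its components are Seifert surfaces. Otherwise none is.
\end{itemize}

\subsection{Non-integral characters and actions on trees}
Consider a point of $X$ over a discretely valued field of characteristic zero. Since $\Phi$ is monic, some trace is non-integral if and only if $|x|>1$. In that case, after a finite extension of the field, $\rho$ gives a nontrivial action on the Bruhat--Tits tree. By \cite[\S2]{CS} there is a non-empty essential surface dual to the action, and the group of each complementary region fixes a vertex. These surfaces are said to be \emph{detected}.

\begin{lemma}\label{type}
Let $\phi$ lie over a point of $X$ with $|x|>1$. There is a unique expansion $S$ with $|\phi(v_i)|\le1$ for all $i$. Every dual surface is isotopic to one carried by $\Sigma_S$.
\end{lemma}

\begin{proof}
If a dual surface is carried by $\Sigma_S$, then each $\gamma_{v_i}$ fixes a vertex, so $|\phi(v_i)|\le1$ by Lemma \ref{markoff}. Since $|\kappa|>1$, no Farey triangle has $|\phi|\le1$ at all three vertices. Every cycle in the Farey graph passes through the three vertices of some triangle. Hence the vertices with $|\phi|\le1$ span a forest, which gives uniqueness.
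\end{proof}

We call $S$ the \emph{type} of the valued point. An ideal point has one type. An algebraic point \emph{detects $S$ over the prime $\ell$} if it has $|x|>1$ and type $S$ for some embedding $\overline\Q\to\overline\Q_\ell$. Different embeddings can give different types.

\section{The character variety near infinity}\label{sec:models}

We fix a splitting and an expansion $S=[n_1,\dots,n_k]$.

\subsection{The integral model}
Define $f_n\in\Z[y]$ for $n\in\Z$ by $f_n(\lambda+\lambda^{-1})=(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$. Then $f_{n-1}^2-f_nf_{n-2}=1$, and every Markoff map satisfies
\begin{equation}\label{turn}
\phi(nv_i-v_{i-1})=f_n(\phi(v_i))\,\phi(v_i-v_{i-1})-f_{n-1}(\phi(v_i))\,\phi(v_{i-1}).
\end{equation}
Take variables $y_1,\dots,y_k,t$. Put $y_0=y_{k+1}=0$, $c_0=1$ and
\begin{align*}
c_i&=f_{n_i-1}(y_i)c_{i-1}-tf_{n_i-2}(y_i)y_{i-1},\\
F_i&=f_{n_i}(y_i)c_{i-1}-t\bigl(y_{i+1}+f_{n_i-1}(y_i)y_{i-1}\bigr).
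\end{align*}
When $t$ is invertible, let $\phi$ be the Markoff map with values $0,y_1,1/t$ at $v_0,v_1,v_1-v_0$. By \eqref{turn}, the equations $F_1=\dots=F_k=0$ say exactly that $\phi(v_i)=y_i$ for all $i\le k+1$. They imply
\[
\phi(v_{i+1}-v_i)=c_i/t,\qquad x^2=4-y_1^2-t^{-2},\qquad s\Phi^2=0 .
\]

A \emph{label} is a tuple $\xi=(\xi_1,\dots,\xi_k)$ with $f_{n_i}(\xi_i)=0$. That is,
\[
\xi_i=\lambda_i+\lambda_i^{-1},\qquad \lambda_i^{2n_i}=1,\quad \lambda_i^2\ne1 .
\]
In particular $\xi_i=0$ unless $n_i$ is big. The labels are the solutions of the system at $t=0$, and they are nondegenerate. So each extends to a unique solution in $\overline\Q[[t]]^k$, which we call the \emph{branch} $\xi$.

Since $x^2$ is not constant on a branch, exactly one of $s,\Phi_0,\Phi_1$ vanishes on it. If $s=0$, then $\phi$ takes only the values $0$ and $\pm\sqrt\kappa$. As $\kappa$ has a pole, all $y_i$ vanish and $\xi=0$. Conversely, if $0$ is a label, its branch is $y=0$. Then $s=0$ or $s=4-x^2$, and \eqref{dihedral} excludes the latter. Hence the nonzero labels are partitioned into the two sets
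\[
E_\nu=\{\xi:\Phi_\nu=0\text{ on the branch }\xi\},\qquad \nu=0,1 .
\]

\begin{lemma}\label{ideal}
The curve $X_\nu$ has an ideal point of type $S$ if and only if $E_\nu\neq\emptyset$.
\end{lemma}

\begin{proof}
On a branch, $x^2$ has a pole and the $y_i$ are finite. Conversely, at an ideal point of type $S$ the functions $y_i=\phi(v_i)$ are finite and $t=1/\phi(v_1-v_0)$ vanishes. They solve the system, so they form a branch by the uniqueness in Hensel's lemma.
\end{proof}

This is a version of Ohtsuki's description of the ideal points \cite{Oh}. We now make it integral. Fix a prime $\ell$ and an embedding $\overline\Q\to\overline\Q_\ell$. Let $L$ be a finite extension of $\Q_\ell$ containing the entries of all labels and the coefficients of $\Phi_0,\Phi_1$. Let $\cO$ be its ring of integers.

An \emph{$\ell$-class} is a congruence class of labels modulo the maximal ideal of $\cO$. Two labels are congruent exactly when their $\lambda_i$ agree up to inversion and roots of unity of $\ell$-power order. So the $\ell$-classes do not depend on the embedding. For an $\ell$-class $\cC$ and $\xi\in\cC$, put
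\[
A=A_\cC=\cO[[y_1-\xi_1,\dots,y_k-\xi_k,t]]/(F_1,\dots,F_k).
\]
The $c_i$ are units, so $A/tA$ is defined by the equations $f_{n_i}(y_i)=0$. It is free of rank $|\cC|$ over $\cO$, and evaluation at the labels embeds it in $\cO^\cC$. Therefore $A$ is a two-dimensional local complete intersection, free of rank $|\cC|$ over $\cO[[t]]$.

Each branch $\xi\in\cC$ gives a homomorphism $A\to L[[t]]$, written $\psi\mapsto\psi^\xi$. Together these are injective, since they are so modulo $t$. Thus $A$ is reduced, and its minimal primes are the kernels of the branches.

\subsection{Intersections between components}
An $\ell$-class is \emph{mixed} if it meets both $E_0$ and $E_1$.

\begin{lemma}\label{necessary}
Suppose that $P\in X_0\cap X_1$ detects $S$ over $\ell$. Then there are an $\ell$-class $\cC$ and an $\cO$-algebra homomorphism $A_\cC\to\overline\Q_\ell$ that vanishes on the kernel of a branch in $E_0$ and on the kernel of a branch in $E_1$. In particular $\cC$ is mixed.
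\end{lemma}

\begin{proof}
A Markoff map over $P$ gives a solution of the system with $|y_i|\le1$ and $0<|t|<1$. Reducing the equations one after another shows that $y$ is congruent to a label. So $P$ defines a homomorphism on some $A_\cC$.

By continuity of roots, $P$ is an $\ell$-adic limit of points of $X_\nu$ at which $s\Phi_{1-\nu}\ne0$. We can choose the Markoff maps to converge as well. Eventually these points define homomorphisms on the same ring $A_\cC$. Each kills a minimal prime, which must come from $E_\nu$. Infinitely many of them kill the same minimal prime, and so does their limit.
\end{proof}

A \emph{crossing} is a prime $\fq\subset A$ with $\dim A/\fq=1$ and $t\notin\fq$, such that $\Phi_0=\Phi_1=0$ in the fraction field of $A/\fq$. If $\ell\notin\fq$, then $A/\fq$ is finite over $\cO$ by Weierstrass preparation, so it embeds in $\overline\Q_\ell$ with $|y_i|\le1$ and $0<|t|<1$. Thus \emph{a crossing with $\ell\notin\fq$ gives a point of $X_0\cap X_1$ that detects $S$ over $\ell$.}

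We need two results from commutative algebra. The first is Hartshorne's connectedness theorem \cite[Theorem 18.12]{Ei}: if the minimal primes of a Cohen--Macaulay local ring are divided into two non-empty sets, then some prime of height one contains a member of each. The second is the linkage theorem of Peskine and Szpiro \cite[Theorem 21.23]{Ei}: if $\mathfrak a$ is an ideal of height zero in a Gorenstein local ring $A$, and $A/\mathfrak a$ is Cohen--Macaulay, then so is $A/\operatorname{Ann}\mathfrak a$.

\begin{prop}\label{good}
Let $\ell\nmid p$. Some point of $X_0\cap X_1$ detects $S$ over $\ell$ if and only if some $\ell$-class is mixed.
\end{prop}

\begin{proof}
One direction is Lemma \ref{necessary}. Let $\cC$ be mixed. If $0\notin\cC$, put $A'=A$. Otherwise the branch $0$ has kernel $\mathfrak a=(y_1,\dots,y_k)$, with $A/\mathfrak a=\cO[[t]]$, and we put $A'=A/\operatorname{Ann}\mathfrak a$. In both cases $A'$ is Cohen--Macaulay, and its minimal primes are the kernels of the nonzero branches.

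Hence some height one prime $\fq$ contains minimal primes from both $E_0$ and $E_1$. If $t\in\fq$, then $A_\fq$ is a discrete valuation ring, because $A/tA$ is reduced. It would then have only one minimal prime. So $t\notin\fq$, and $\fq$ is a crossing.

Suppose $\ell\in\fq$. Then $x^2=4-y_1^2-t^{-2}$ is not integral over $A/\fq$, so it is transcendental over the residue field of $\cO$. But it is a root of the reduction of $\operatorname{Res}_s(\Phi_0,\Phi_1)$, which is a nonzero polynomial by \S\ref{subsec:char}. Therefore $\ell\notin\fq$.
\end{proof}

\subsection{The symmetric model}\label{subsec:symmodel}
For odd $\ell$ there are better coordinates. Put
\[
T_n=\tfrac12(f_{n+1}-f_{n-1}),\qquad D(z)=\tfrac14(z^2-4),\qquad h_n=f_n/T_n .
\]
With $z=2\cosh\theta$ we have $T_n=\cosh n\theta$ and $h_n=\tanh n\theta/\sinh\theta$. So $T_n=\pm1$ at the roots of $f_n$, the function $h_n$ is odd, and
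\begin{equation}\label{hprime}
(z^2-4)h_n'(z)=2n\,T_n(z)^{-2}-z\,h_n(z).
\end{equation}
Let $\ep=t(1+(y_1^2-4)t^2)^{-1/2}\in A$, so that $\ep^{-2}=\kappa-4=-x^2$. Put
\[
R(z,u)=\ep^{-1}\sqrt{1+4\ep^2D(z)D(u)},\qquad R_i=\phi(v_{i+1}-v_i)-\tfrac12y_iy_{i+1}.
\]
The definition of $\kappa$ gives $R_i^2=R(y_i,y_{i+1})^2$. Since $A$ is local and $\ell$ is odd, there are signs $\tau_0=\tau_1=1,\tau_2,\dots,\tau_{k+1}$ with $R_i=\tau_i\tau_{i+1}R(y_i,y_{i+1})$. Put $z_i=\tau_iy_i$.

Write $f,T,D$ for the values of $f_{n_i},T_{n_i},D$ at $y_i$. Equation \eqref{turn} gives
\[
y_{i+1}=Ty_{i-1}+fR_{i-1},\qquad -R_i=Dfy_{i-1}+TR_{i-1}.
\]
Divide one equation by the other and use that $h_{n_i}$ is odd. We obtain
\[
h_{n_i}(z_i)+\frac{\pi_++\pi_-}{1+D(z_i)\pi_+\pi_-}=0,\qquad \pi_\pm=\frac{z_{i\pm1}}{R(z_i,z_{i\pm1})}.
\]
Since $R$ is even in both variables, this equation has the form
\begin{equation}\label{G}
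G_i:=h_{n_i}(z_i)+\ep\,(z_{i-1}+z_{i+1})\,U(z_{i-1},z_i,z_{i+1})=0,
\end{equation}
where $U\in1+\ep\,\Z[\frac12][u,z,u'][[\ep]]$ is a universal series with
\begin{equation}\label{U}
U(u,z,u')=U(u',z,u)=U(u,-z,u')=U(-u,z,-u').
\end{equation}
So the system \eqref{G} is invariant under $z\mapsto-z$, and under reversing the order of the variables together with the entries of $S$.

The same change of variables makes sense on each branch over $\overline\Q$. There $\ep R_i\equiv c_i\pmod t$, so $\tau_i$ depends only on $\xi_1,\dots,\xi_{i-1}$. Hence $(\xi_i)\mapsto(\tau_i\xi_i)$ is a permutation of the labels, independent of $\ell$. It permutes the $\ell$-classes for every prime, including $2$. \emph{From now on we label each branch by the value of $z$ at $\ep=0$.} For odd $\ell$ we then have
\[
A_\cC=\cO[[z_1-\xi_1,\dots,z_k-\xi_k,\ep]]/(G_1,\dots,G_k).
\]
Indeed, the right side maps onto $A_\cC$, and both are free of rank $|\cC|$ over $\cO[[\ep]]$.

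If $z$ and $z'$ both satisfy $G_l=0$ for the same $\ep$, then $\delta=z-z'$ satisfies
\begin{equation}\label{diff}
(N_l+O(\ep))\,\delta_l+\ep(1+O(\ep))\,\delta_{l-1}+\ep(1+O(\ep))\,\delta_{l+1}=0,
\end{equation}
where $N_l$ is the divided difference of $h_{n_l}$ at $z_l,z_l'$. Recall that $\delta_0=0$. So if \eqref{diff} holds for all $l<j$, induction gives
\begin{equation}\label{divides}
\delta_1\ \text{ divides }\ \ep^{j-1}\delta_j .
\end{equation}
In particular, distinct branches have distinct series $z_1^\xi(\ep)$.

\begin{lemma}\label{integral}
Let $\ell$ be odd, $E=E_\nu\cap\cC$ and $\psi\in A_\cC$. Then $\prod_{\xi\in E}(Y-\psi^\xi)\in\cO[[\ep]][Y]$. If $\ep^d$ divides $\psi^\xi\in L[[\ep]]$ for all $\xi\in E$, then the coefficient of $\ep^d$ in each of these series lies in $\cO$.
\end{lemma}

\begin{proof}
Over the fraction field of $\cO[[\ep]]$, the ring $A_\cC$ becomes a product of fields. Our polynomial is the characteristic polynomial of $\psi$ on those factors in which $\Phi_\nu=0$. Its coefficients are integral over the normal ring $\cO[[\ep]]$, so they lie in it. Under the second hypothesis, $\prod(Y-\ep^{-d}\psi^\xi)$ has coefficients in $\cO((\ep))\cap L[[\ep]]=\cO[[\ep]]$. Now set $\ep=0$.
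\end{proof}

\subsection{Eliminating the entries $\pm2$}\label{subsec:elim}
Let $\mathbf e=(e_1,\dots,e_{d-1})$ be a sequence of signs, possibly empty. For consecutive entries $2e_1,\dots,2e_{d-1}$, the equations \eqref{G} read
\begin{equation}\label{string}
u_l=e_l\,\ep\,(u_{l-1}+u_{l+1})\bigl(1-\tfrac12u_l^2\bigr)U(u_{l-1},u_l,u_{l+1}),\qquad 0<l<d .
\end{equation}
Given $u_0=z$ and $u_d=\eta$, they have a unique solution with $u_l\in\ep\,\Z[\frac12][z,\eta][[\ep]]$ for $0<l<d$. Write $u_1=Z_{\mathbf e}(z,\eta)$ and $\beta=e_1\cdots e_{d-1}$.

\begin{lemma}\label{strings}
The following statements hold.
\begin{enumerate}
\item $Z_{\mathbf e}(z,\eta)-Z_{\mathbf e}(z,\eta')=\beta\ep^{d-1}(\eta-\eta')(1+O(\ep))$.
\item $Z_{-\mathbf e}(z,0)=-Z_{\mathbf e}(z,0)$.
\item If $\mathbf e'\ne\mathbf e$ is a sequence of any length, then there are $h\ge1$ and $\alpha\in\{\pm1,\pm2\}$ with $Z_{\mathbf e}(z,0)-Z_{\mathbf e'}(z,0)=\alpha z\ep^{2h-1}+O(\ep^{2h})$.
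\end{enumerate}
\end{lemma}

\begin{proof}
Subtract the equations for two solutions with the same $u_0$. By induction on $l$, the differences satisfy $\delta_l=e_l\ep\,\delta_{l+1}(1+O(\ep))$. This gives (1). For (2), replace $u_l$ by $(-1)^lu_l$ and use \eqref{U}.

For (3), extend both sequences by zeros and let $h$ be the first position where they differ. When $\eta=0$, descending induction in \eqref{string} gives $u_l=e_l\ep\,u_{l-1}(1+O(\ep))$. So the two values of $u_h$ differ by $e_1\cdots e_{h-1}(e_h-e_h')z\ep^h+O(\ep^{h+1})$. Apply (1) to the common initial segment $(e_1,\dots,e_{h-1})$.
\end{proof}

Suppose that $S$ has a big entry, and let $n_j$ be the last one. Let $n_i$ be the preceding big entry, with $i=0$ if there is none, and put $d=j-i$. Use \eqref{string} to eliminate $z_l$ for $i<l<j$ and for $l>j$. Then $G_j$ becomes a series
\[
H(z_i,z_j)=h_{n_j}(z_j)+W(z_i,z_j).
\]
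Here $z_{j-1}+z_{j+1}=Z_{\mathbf e}(z_j,z_i)-Z_{\mathbf e'}(z_j,0)$, with $2\mathbf e=(n_{j-1},\dots,n_{i+1})$ and $-2\mathbf e'=(n_{j+1},\dots,n_k)$. So Lemma \ref{strings} gives
\begin{equation}\label{W}
W=(\alpha z_j+O(\ep))\,\ep^m+(\beta+O(\ep))\,z_i\,\ep^d,
\end{equation}
where $\alpha\in\{\pm1,\pm2\}$, $\beta=\pm1$ and $m\ge2$. If $\mathbf e=\mathbf e'$, the first summand is absent and we put $m=\infty$. Thus $S$ is exceptional exactly when $i=0$ and $m=\infty$.

If $i>0$, then $G_i$ becomes a series $G(z_{i-1},z_i,z_j)$. Apply Lemma \ref{strings}(1) to $\mathbf e$ and to its reverse, and use $H(-z_i,-z_j)=-H(z_i,z_j)$. We obtain, with the same sign $\beta$,
\begin{align}
H(z_i,z_j)+H(z_i,-z_j)&=2\beta z_i\,\ep^d(1+O(\ep)),\label{Hflip}\\
G(z_{i-1},z_i,z_j)-G(z_{i-1},z_i,z_j')&=\beta(z_j-z_j')\,\ep^d(1+O(\ep)).\label{Gflip}
\end{align}

\begin{lemma}\label{exceptional}
No point of $X_0\cap X_1$ detects an exceptional expansion.
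\end{lemma}

\begin{proof}
In this case $W=0$. So $z_j$, and hence $y_j$, is constant on each branch. Since $n_j$ is the only big entry, different branches have different constants $y_j$. For any prime $\ell$, a homomorphism $A_\cC\to\overline\Q_\ell$ therefore cannot kill the kernels of two different branches. Now apply Lemma \ref{necessary}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Lemmas \ref{ideal}, \ref{necessary} and \ref{exceptional} give the ``only if'' part of Theorem \ref{main}. Since $p$ is odd, Proposition \ref{good} gives the converse when some $2$-class is mixed. So throughout this section we assume:
\begin{equation}\label{hyp}
\text{$S$ is not exceptional, $E_0$ and $E_1$ are non-empty, and no $2$-class is mixed.}
\end{equation}
Changing the sign of an entry of a label preserves its $2$-class. Hence $E_0$ and $E_1$ are invariant under all such sign changes. In this section $\ell$ is odd.

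\subsection{Equations for the two sides}
The sign invariance lets us cut out each $X_\nu$ locally by a single equation. For a label $\xi$, write $\xi_{<j}=(\xi_1,\dots,\xi_{j-1})$.

\begin{lemma}\label{key}
Let $\cC$ be an $\ell$-class, and let $j$ be any index such that $\xi_j\in\cO^\times$ for $\xi\in\cC$. Suppose that $E=E_\nu\cap\cC$ is non-empty. Put
\[
B=\cO[[z_1-\xi_1,\dots,z_j-\xi_j,\ep]]/(G_1,\dots,G_{j-1}),\qquad
\Psi(Y)=\prod_{\xi\in E}(Y-z_1^\xi),
\]
and let $\Omega=\{\xi_{<j}:\xi\in\cC\}$. There is a non-unit $g\in B$, equal to $\Psi(z_1)$ times a unit of $B[1/\ep]$, such that
\begin{equation}\label{g}
g(\omega,z_j)\big|_{\ep=0}=\prod_{\xi\in E,\ \xi_{<j}=\omega}\frac{z_j-\xi_j}{z_j+\xi_j}\qquad\text{for all }\omega\in\Omega .
\end{equation}
Moreover, every $\omega\in\Omega$ equals $\xi_{<j}$ for some $\xi\in E$.
\end{lemma}

\begin{proof}
The ring $B$ is finite and free over $\cO[[z_j-\xi_j,\ep]]$. Evaluation at the points of $\Omega$ embeds $B/\ep B$ in $\cO[[z_j-\xi_j]]^\Omega$.

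Let $\xi^*$ be $\xi$ with the sign of $\xi_j$ changed. Then $\cC^*$ is another $\ell$-class, and $E^*=E_\nu\cap\cC^*$ by \eqref{hyp}. By Lemma \ref{integral}, both $\Psi$ and $\Psi^*(Y)=\prod_{\xi\in E}(Y-z_1^{\xi^*})$ have coefficients in $\cO[[\ep]]$.

The local ring $B\otimes_{\cO[[\ep]]}A_{\cC^*}$ contains two solutions of $G_1=\dots=G_{j-1}=0$, one from each factor. Their difference $\delta_j$ is congruent to $2\xi_j$, so it is a unit. By \eqref{divides}, $\delta_1$ divides $\ep^{j-1}$. The norm of $\delta_1$ to $B$ is $\prod_{\xi\in\cC}(z_1-z_1^{\xi^*})$, which is a multiple of $\Psi^*(z_1)$. Hence $\Psi^*(z_1)$ is a unit of $B[1/\ep]$. We define
\[
g=\Psi(z_1)/\Psi^*(z_1)\in B[1/\ep].
\]

Let $M$ be the fraction field of $\cO[[z_j-\xi_j]]$, and fix $\omega\in\Omega$. Solve $G_1=\dots=G_{j-1}=0$ for $z_1,\dots,z_{j-1}$ with constant terms $\omega$, keeping $z_j$ as a variable. This gives a homomorphism $B\to M[[\ep]]$. We compare this solution with a branch $\zeta\in\cC\cup\cC^*$.

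Let $l$ be the first index below $j$ with $\omega_l\ne\zeta_l$, or $l=j$ if there is none. For $l'<l$, the series $N_{l'}$ in \eqref{diff} has the nonzero constant term $h'_{n_{l'}}(\omega_{l'})$. So by induction, $z_1-z_1^\zeta$ has leading term
\[
\frac{(-\ep)^{l-1}}{\prod_{l'<l}h'_{n_{l'}}(\omega_{l'})}\cdot
\begin{cases}\omega_l-\zeta_l&\text{if }l<j,\\ z_j-\zeta_j&\text{if }l=j.\end{cases}
\]
The leading terms for $\zeta=\xi$ and $\zeta=\xi^*$ coincide unless $\xi_{<j}=\omega$. Hence the image of $g$ lies in $M[[\ep]]$, and its constant term is the right side of \eqref{g}.

If $\ep^eg\in B$ with $e>0$, it follows that $\ep^eg$ vanishes modulo $\ep$ at every $\omega$, so $\ep^{e-1}g\in B$. Thus $g\in B$, and \eqref{g} holds.

Since $E$ is non-empty, the product in \eqref{g} is a non-unit for some $\omega$. So $g$ lies in the maximal ideal of $B$. The product is then a non-unit for every $\omega$, and in particular it is never empty.
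\end{proof}

By the reversal symmetry of \eqref{G}, the last assertion also holds with $(\xi_{j+1},\dots,\xi_k)$ in place of $\xi_{<j}$. When $S$ has only one big entry, we use the next lemma instead.

\begin{lemma}\label{onebig}
Suppose that $n_j$ is the only big entry. If $\xi_j\in\cO^\times$, then the $\ell$-class $\cC$ of $\xi$ is not mixed.
\end{lemma}

\begin{proof}
Here $A_\cC=\cO[[z_j-\xi_j,\ep]]/(H)$, and $m<\infty$ in \eqref{W}. Suppose that $E=E_\nu\cap\cC$ is non-empty. By Weierstrass preparation and Lemma \ref{integral}, $g=\prod_{\zeta\in E}(z_j-z_j^\zeta)$ is a non-unit dividing $H$. For any $\zeta\in\cC$, substitute the constant $\zeta_j$ for $z_j$. By \eqref{W}, $H$ becomes $\ep^m$ times a unit of $\cO[[\ep]]$. So $g$ becomes a multiple of $\ep$, which means that $\zeta\in E$.
\end{proof}

\subsection{Regular labels}
Call an entry $\xi_i=\lambda_i+\lambda_i^{-1}$ of a label \emph{odd} if $\lambda_i^2$ has odd order. Call $\xi$ \emph{regular} if $\xi_i$ is odd whenever $|n_i|$ is not a power of $2$, and $\xi_i\ne0$ whenever $n_i$ is big.

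For a root of unity $\zeta$, the number $1+\zeta$ is a non-unit at $\ell$ only if $-\zeta$ has $\ell$-power order. So an odd entry is a unit at all odd primes, and so is a nonzero entry for which $\lambda_i$ has $2$-power order. If $\xi_i$ is odd, then $\xi_i^2-2=\lambda_i^{-2}(1+\lambda_i^4)$ is also a unit at all odd primes.

\begin{lemma}\label{regular}
For some odd prime $\ell$, there is a mixed $\ell$-class consisting of regular labels.
\end{lemma}

\begin{proof}
We first show that each $E_\nu$ contains a regular label. Choose $\xi\in E_\nu$ with as many odd entries as possible. By \eqref{hyp}, we may replace $\xi$ by any nonzero label in its $2$-class. So by maximality, $\lambda_i$ has $2$-power order whenever $\xi_i$ is not odd. We may also assume that $\xi_i\ne0$ whenever $4\mid n_i$, by replacing $0$ with $\sqrt2$. All nonzero entries of $\xi$ are now units at odd primes.

Suppose that $\xi$ is not regular. Then there is an index $i$ such that $\xi_i$ is not odd and $n_i$ has an odd prime factor $\ell$. Every big index with a zero entry has this property, and we choose $i$ with $\xi_i=0$ if possible. Then either $n_i$ is the only big entry, or $\xi_j\neq0$ for some $j\ne i$.

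Apply Lemma \ref{onebig} in the first case, and Lemma \ref{key} or its reversed form in the second. We find a label of $E_\nu$ in the $\ell$-class of $\xi$ in which $\lambda_i$ has been multiplied by a primitive $\ell$th root of unity. Odd entries remain odd throughout an $\ell$-class. Moving within the $2$-class of the new label, we can make its $i$th entry odd as well. This contradicts maximality.

Now let $e>1$ be odd. Any two nontrivial $e$th roots of unity are joined by a chain of nontrivial ones whose successive ratios have prime power order. To see this, first adjust a primary component at which the target is nontrivial, and then the others. Hence any two regular labels are joined by a chain of regular labels in which neighbors are congruent at some prime.

Take such a chain from $E_0$ to $E_1$. One of its steps lies in a mixed $\ell$-class, and $\ell\ne2$ by \eqref{hyp}. For odd $\ell$, the class of a regular label consists of regular labels.
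\end{proof}

\subsection{Surface detection}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{hyp}, and let $\cC$ be given by Lemma \ref{regular}. It suffices to find a crossing $\fq$ with $\ell\notin\fq$. By Lemma \ref{onebig}, $S$ has at least two big entries. Let $i<j$ be the last two big indices, and use the notation of \S\ref{subsec:elim}. Congruences are modulo the maximal ideal unless stated otherwise.

By Lemma \ref{key}, both $E_0$ and $E_1$ contain a label of $\cC$ with any prescribed $\xi_{<j}\in\Omega$. These two labels differ only in the $j$th entry, so two roots of $f_{n_j}$ are congruent. Hence $\ell\mid n_j$, and $\xi_j$ is odd for $\xi\in\cC$. Therefore
\[
\alpha'=2\alpha(\xi_j^2-2)\qquad\text{and}\qquad\beta'=4\beta\,\xi_i/\xi_j
\]
are units of $\cO$. Replacing $\cC$ by the mixed class $\cC^*$ changes the sign of $\beta'$ only. So we may assume that
\begin{equation}\label{choice}
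\alpha'+\beta'\not\equiv0 .
\end{equation}

\emph{Step 1: a crossing exists.}
Let $\mathcal P=\cO[[z_1-\xi_1,\dots,z_i-\xi_i,z_j-\xi_j,\ep]]$. The ring of Lemma \ref{key} is $B=\mathcal P/(G_1,\dots,G_{i-1},G)$, and $A_\cC=B/(H)$. Let $g_\nu$ and $\Psi_\nu$ be given by that lemma for $\nu=0,1$.

The product $g_0g_1$ vanishes on every branch in $\cC$, so it is a multiple of $H$ in $B$. By \eqref{g}, both $g_0g_1$ and $H$ restrict at $\ep=0$, $z_{<j}=\omega$ to a unit times $h_{n_j}(z_j)$. So their quotient is a unit. Lifting to $\mathcal P$, we get an identity
\begin{equation}\label{factor}
H=u\,g_0g_1+\vartheta\,G+\sum_{l<i}\vartheta_l\,G_l,\qquad u,\vartheta,\vartheta_l\in\mathcal P .
\end{equation}

Since $\dim B=3$ and $g_0,g_1$ are non-units, there is a prime $\fq\supset(g_0,g_1)$ with $\dim B/\fq=1$. It contains $H$, so we regard it as a prime of $A_\cC$. If $\ep\in\fq$, then $\fq$ is the kernel of evaluation at a label. By \eqref{g} this label would lie in both $E_0$ and $E_1$. So $\ep\notin\fq$.

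We have $x^2=-\ep^{-2}$, and $s$ equals $z_1^2$ or $4-x^2-z_1^2$ according to the parity of $v_1$. So $\Phi_\nu$ is a polynomial in $z_1$ over $\cO[\ep^{-1}]$. It vanishes at the roots of the monic polynomial $\Psi_\nu$, which are distinct. Hence $\Psi_\nu$ divides it over $\cO((\ep))$. As $\Psi_\nu(z_1)\in\fq$, the prime $\fq$ is a crossing.

\emph{Step 2: $\vartheta\equiv\xi_i/\xi_j$.}
For $\xi\in E_0\cap\cC$, consider the $L[[\ep]]$-valued point of $\mathcal P$
\[
Q_\xi=\bigl(z_1^{\xi^*},\dots,z_i^{\xi^*},-z_j^{\xi^*}\bigr).
\]
It has the same constant term as the branch $\xi$. The series $G_1,\dots,G_{i-1}$ vanish at $Q_\xi$, while \eqref{Hflip} and \eqref{Gflip} give
\[
H(Q_\xi)=2\beta\xi_i\,\ep^d+O(\ep^{d+1}),\qquad G(Q_\xi)=2\beta\xi_j\,\ep^d+O(\ep^{d+1}).
\]
Thus $Q_\xi$ solves the system modulo $\ep^d$. Labels are nondegenerate solutions over $L$, so $Q_\xi$ agrees with the branch $\xi$ modulo $\ep^d$. Hence $\ep^d$ divides $g_0(Q_\xi)$.

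The series $g_0(Q_\xi)$ are the values of the single element $g_0(z_1,\dots,z_i,-z_j)\in A_{\cC^*}$ on all the branches in $E_0\cap\cC^*$. By Lemma \ref{integral}, their $\ep^d$ coefficients lie in $\cO$. Evaluate \eqref{factor} at $Q_\xi$ and compare coefficients of $\ep^d$. Since $g_1$ is a non-unit, we get $2\beta\xi_i\equiv2\beta\xi_j\vartheta$, as claimed.

\emph{Step 3: $\ell\notin\fq$.}
Suppose $\ell\in\fq$, and compute in the local domain $A_\cC/\fq$. Differentiate \eqref{factor} with respect to $z_j$. The series $G_1,\dots,G_{i-1}$ do not involve $z_j$, so \eqref{Gflip} gives
\[
h_{n_j}'(z_j)+\frac{\partial W}{\partial z_j}=\vartheta\,\frac{\partial G}{\partial z_j}=\vartheta\beta\,\ep^d(1+O(\ep)).
\]
In this ring $n_j=0$ and $h_{n_j}(z_j)=-W$. So \eqref{hprime} becomes $(z_j^2-4)h'_{n_j}(z_j)=z_jW$. Multiply the previous equation by $z_j^2-4$ and substitute \eqref{W}. The result is
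\[
\bigl(2\alpha(z_j^2-2)+O(\ep)\bigr)\ep^m+\bigl(\beta z_iz_j-\beta\vartheta(z_j^2-4)+O(\ep)\bigr)\ep^d=0,
\]
where the first summand is absent if $m=\infty$. By Step 2, the two coefficients are congruent to the units $\alpha'$ and $\beta'$. Since $\ep$ is a nonzero non-unit, this forces $m=d$ and $\alpha'+\beta'\equiv0$, contrary to \eqref{choice}.

This proves the first assertion of the theorem. The second follows because $S_{\rm ev}$ has even length, and so is not exceptional.
\end{proof}

\section{Two families}\label{sec:families}

\subsection{Symmetries}
Suppose $q^2\equiv1\pmod p$. The integer matrix
\[
\iota=\begin{pmatrix}q&(1-q^2)/p\\ p&-q\end{pmatrix}
\]
is an involution of determinant $-1$ that exchanges $\infty$ and $r$. The involution of $X$ is induced by $\phi\mapsto\phi\circ\iota$. So $X^+$ is the union of the components on which $(\phi\circ\iota)^2=\phi^2$. Ohtsuki used this symmetry to show that $X$ is reducible when $K$ is hyperbolic \cite[Proposition 5.5]{Oh}.

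\begin{proof}[Proof of Theorem \ref{sym}]
The map $\iota$ carries the path of $[n_1,\dots,n_k]$, read backwards, to the path of $[n_k,\dots,n_1]$. By the uniqueness in Lemma \ref{type}, every ideal point of $X^+$ has palindromic type.

Let $S$ be palindromic, so that $\iota v_1=v_k$. If a Markoff map vanishes at $\infty$, its square is determined by $\kappa$ and $\phi(v_1)^2$, by Lemma \ref{markoff}. So a nonzero branch $\xi$ lies on $X^+$ if and only if $z_k=\pm z_1$ on it. By the symmetries of \eqref{G}, $\pm(z_k,\dots,z_1)$ is again a branch, and a branch is determined by its first coordinate. Therefore $\xi$ lies on $X^+$ if and only if
\[
(\xi_k,\dots,\xi_1)=\pm(\xi_1,\dots,\xi_k).
\]

A nonzero label with this property exists exactly when $S$ has a big entry. All labels have the property if $S$ has at most one big entry, or exactly two of absolute value $3$. If $S$ has two big entries of absolute value at least $4$, we violate it by choosing roots with different squares. If $S$ has at least three, we violate it by taking a symmetric label that is nonzero at all big indices and changing the sign of its first nonzero entry. Now apply Lemma \ref{ideal} and Theorem \ref{main}.

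Finally, $S_{\rm ev}$ is palindromic by its uniqueness, and it has even length. So its big entries come in pairs and have absolute value at least $4$. It has such entries exactly when $K$ is not fibered.
\end{proof}

\subsection{Epimorphisms}\label{subsec:epi}
Let $\Lambda_v$ be the infinite dihedral group generated by the reflections in the Farey edges at $v$. Let $K'$ have fraction $r'$. We say that $K$ is \emph{obtained from} $K'$ if
\[
r=\sigma_1\sigma_2\cdots\sigma_{2N}\,r',\qquad N\ge1,
\]
where $\sigma_l\in\Lambda_{r'}\setminus\{1\}$ for odd $l$ and $\sigma_l\in\Lambda_\infty\setminus\{1\}$ for even $l$. By \cite{ORS}, the group of $K$ then maps onto that of $K'$. If $\phi(v)=0$, then $\phi^2$ is invariant under $\Lambda_v$. So $X'\subset X$ by Lemma \ref{markoff}; compare \cite[Corollary 7.6]{Che}.

Let $S'$ be an expansion of $r'$, of length $k'$. Concatenate the paths
\[
S',\quad \sigma_1S',\quad \sigma_1\sigma_2S',\quad\dots,\quad\sigma_1\cdots\sigma_{2N}S',
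\]
traversed alternately forwards and backwards. This is a path from $\infty$ to $r$. Each copy has the entries of $S'$ up to order and sign, and each junction contributes an even entry. That entry is zero only when $\sigma_l$ is the reflection in the end edge of $S'$. In that case the two neighboring entries are equal, and deleting the backtracking edge replaces them by their sum. After these deletions we have an expansion $S$ of $r$, which we call \emph{induced} by $S'$.

Note that $S$ is even if and only if $S'$ is. Indeed, the $2N+1$ copies of an odd entry cannot all be merged in groups of even size.

\begin{proof}[Proof of Theorem \ref{epi}]
By the invariance of $\phi^2$, an ideal point of $X'$ of type $S'$ has the induced type $S$ when regarded as an ideal point of $X$. By Lemma \ref{ideal}, such ideal points exist exactly when $S'$ has a big entry. So by Theorem \ref{main}, no other expansions are detected by $X'\cap X''$.

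Suppose that $S'$ has a big entry, and let $\xi$ be a label for $S$ whose branch lies on $X'$. The paths $S$ and $S'$ share the vertices $v_0,\dots,v_{k'}$. On any branch lying on $X'$, the series $y_1,\dots,y_{k'}$ solve the system for $S'$. So such a branch is determined by the first $k'$ entries of its label.

The label $\xi$ is nonzero at some vertex $v_j$ in the last copy of $S'$. We have $j>k'$ unless $k'=1$ and every junction backtracks. In that case $S$ has length one and $K$ is a torus knot, which is excluded. Changing the sign of $\xi_j$ therefore gives a branch on $X''$ in the same $2$-class. By Proposition \ref{good}, $S$ is detected over $2$. The statement on Seifert surfaces follows by taking $S'$ even.

For the last assertion, let $\sigma$ generate the translation subgroup of $\Lambda_{r'}$, and take $r=\sigma^n(r'+2)$ with $n\ge1$. These are hyperbolic knots obtained from $K'$, and their determinants tend to infinity. Let $\chi(v)=1$ if $v\equiv r'\pmod 2$ as vectors, and $\chi(v)=-1$ otherwise. The map $\phi\mapsto\chi\cdot(\phi\circ\sigma)$ is a polynomial automorphism of the three-dimensional space of Markoff maps. It preserves the coordinate $\phi(r')$ and fixes the plane $\phi(r')=0$ pointwise. Iterating it gives
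\[
\phi(r)\equiv\phi(r'+2)+n\,\phi(r')\,J_0\pmod{\phi(r')^2},
\]
with a polynomial $J_0$ independent of $n$.

When $\phi(\infty)=0$ we have $\phi(r'+2)=\pm\phi(r')$. Let $\Phi'$ be the polynomial defining $X'$. By Lemma \ref{markoff}, the restriction of $\Phi/\Phi'$ to $X'$ is $\pm(1+nJ)$, for a regular function $J$ defined over $\Q$ and independent of $n$. Thus $X'\cap X''$ is the fiber $J=-1/n$. It is non-empty for all $n$ by the first part, so $J$ is not constant.

Since the determinant of $K'$ is prime, \eqref{dihedral} shows that $X'$ is irreducible over $\Q$. By Hilbert's irreducibility theorem, the fiber is a single Galois orbit for infinitely many $n$. Galois conjugate points detect the same expansions, and this completes the proof.
\end{proof}

For example, let $K'$ be the genus $g$ knot with even expansion $[2,\dots,2,2e]$, $e\ge2$. It is not fibered, and its determinant $4ge-2g+1$ is prime for infinitely many $e$. We obtain infinitely many knots of genus $3g+1$ for which $X'\cap X''$ is non-empty and all of its points detect a Seifert surface.

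\section{Final remarks}\label{sec:final}

\subsection{Small knots}
The palindromic expansions for $J(2n,2n)$ are $[2n,2n]$ and $[-2,\dots,-2,-3,-2,\dots,-2]$. By Theorem \ref{sym} only the first is detected, in agreement with \cite{Chu}. For $7_7$ and $9_{17}$, the same theorem gives $[3,3,3]$ and $[3,5,3]$, with slopes $6$ and $10$. For $9_6$, Theorem \ref{epi} gives $[6,2,3]$, with slope $18$. These are the values computed in \cite[Table 1]{Chu}.

\subsection{Exceptional expansions}
The hyperbolic knot with $r=31/45$ has the exceptional expansion $[2,2,5,-2,-2]$. On its branches, $\phi(v_3)^2$ takes the two constant values $(3\pm\sqrt5)/2$. So ideal points on different components detect this expansion, but no intersection point does. Its labels form two $5$-classes, and both values occur in each. Hence the hypothesis $\ell\nmid p$ cannot be removed from Proposition \ref{good}.

\subsection{The primes}
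The prime $2$ does not suffice in Theorem \ref{main}. Take $r=43/77$ and $S=[2,5,5,2]$. The branch $(0,\xi_2,\xi_3,0)$ lies on $X^+$ exactly when $\xi_2=\pm\xi_3$. Labels in one $2$-class differ only by signs, and for $\ell\ne2,5$ the $\ell$-classes are single labels. The $5$-classes are mixed. So points of $X^+\cap X^-$ detect $S$ over $5$ and over no other prime.

Theorem \ref{main} describes what the set $X_0\cap X_1$ detects. It does not in general say which of its points detects a given expansion. Proposition \ref{good} identifies the primes involved among those not dividing $p$, and we do not have an exact criterion at an individual prime dividing $p$. Our arguments also do not address knots of higher bridge number.

\end{document}
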